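\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof that the Brownian graph is not conformally removable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Liu's theorem that the graph of one-dimensional Brownian motion is almost surely not conformally removable. The exceptional homeomorphism is $z\mapsto z+\epsilon\,\mathbf E[(z-Z)^{-1}]$, where $Z$ is the limit of a random walk on the graph. The proof uses no singular integrals and no upcrossing estimates. From Brownian motion it needs only scaling, the strong Markov property and the reflection principle. The method also recovers Liu's non-removable $\alpha$-H\"older graphs for all $\alpha<2/3$.
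\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We say that a compact set $E\subset\mathbb C$ is \emph{conformally removable} when the M\"obius maps are the only homeomorphisms of $\widehat{\mathbb C}$ that are conformal off $E$. Sets of $\sigma$-finite length have this property, as do boundaries of H\"older domains~\cite{JS00}, while the product of a Cantor set and an interval does not. See~\cite{You15} for background. The Sobolev analogue, \emph{$W^{1,p}$-removability}, asks that a continuous function which is of class $W^{1,p}$ off $E$ be of class $W^{1,p}$ across $E$.

Graphs of continuous functions can fall on either side. Kaufman~\cite{Kau84,Kau86} obtained non-removable graphs by perturbing the identity with a Cauchy transform. Tecu~\cite{Tec10} showed that $\alpha$-H\"older graphs are $W^{1,2}$-removable, hence conformally removable, when $\alpha>2/3$. For $\alpha<2/3$ he built examples that are not $W^{1,2}$-removable, by redistributing mass among smaller and smaller rectangles.

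Now let $B$ be a standard one-dimensional Brownian motion and put $\Gamma_B=\{(t,B_t):0\le t\le1\}$. Doherty and Miller~\cite{DM26} adapted Tecu's method to $\Gamma_B$. They found that it is almost surely $W^{1,p}$-removable for $p=\infty$ and for no finite $p$. The conformal problem was then solved by Liu~\cite{Liu26}, to whom all three theorems below are due. Our contribution is a simpler proof.

\begin{theorem}\label{thm:main}
With probability one, $\Gamma_B$ is not conformally removable.
\end{theorem}

As in~\cite{Liu26}, this is a consequence of an explicit construction.

\begin{theorem}\label{thm:construction}
With probability one, $\Gamma_B$ carries a probability measure $\mu$ with the following properties. The function $f(z)=\int(z-w)^{-1}\dd\mu(w)$ is continuous on $\mathbb C$, and for all small $\epsilon>0$ the map $z+\epsilon f(z)$ extends to a homeomorphism of $\widehat{\mathbb C}$ which is conformal off $\supp\mu$ and is not M\"obius.
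\end{theorem}

Here $\bar\partial f=\pi\mu$, so the measure in~\cite[Theorem 1.2]{Liu26} corresponds to our $\pi\mu$. A small variation of the argument gives the deterministic companion result.

\begin{theorem}\label{thm:holder}
If $0<\alpha<2/3$, then some $\alpha$-H\"older function on $[0,1]$ has a graph that is not conformally removable.
\end{theorem}

There is also an indirect route to Theorem~\ref{thm:main}. Ntalampekos~\cite[Theorem 1.5]{Nta26} has recently deduced the equivalence of conformal and $W^{1,2}$-removability from a new variational formula and a theorem announced by OpenAI~\cite[Theorem 5.1]{OAI26}. This can be combined with~\cite{DM26}. That route rests on three substantial results and does not yield Theorem~\ref{thm:construction}. We use no result from these papers or from~\cite{Liu26}.

We now describe the proof. It is enough to find a measure on the graph that gives mass $O(r^{1+s})$ to disks of radius $r$, for some $s>0$, and whose logarithmic potential has a bounded second derivative in the vertical direction. This is Liu's criterion~\cite[Proposition 2.1]{Liu26}, which builds on Kaufman's work, expressed in terms of the potential. Liu verifies it with a regular tree of upcrossing rectangles, smooth weights on that tree, a uniform count of upcrossings, and a bound for a mixed Riesz transform. We keep the idea of splitting mass at each scale, which comes from~\cite{Tec10,DM26,Liu26}, and replace these four ingredients as follows.

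The measure is the law of the limit $X+iY$ of a walk $X_n+iY_n$ on the graph. For a fixed large $K$, the $n$-th step has height $O(K^{-n})$ and duration $O(K^{-2n})$. The vertical steps are independent, and are chosen so that $Y$ is a sum of uniform variables. Thus the steps not yet taken smooth the potential vertically at exactly the right scale, and no weights are needed. (This is the classical refinement property of B-splines~\cite{Sch73}.) At each step a fair coin selects one of two times at which the path has the required height. The coins give the growth bound for some small $s>0$. That bound alone shows that the $n$-th step changes the second vertical derivative by $O(K^{-ns})$, so nothing has to be counted.

Since any $s>0$ will do, two choices per step are enough. We find them by letting the path sweep across a thin horizontal band four times. The accompanying recursion for the failure probability is of a standard kind; compare~\cite{CCD88,PD91} and~\cite[Proposition 3.4]{Liu26}. For Theorem~\ref{thm:holder} we make the horizontal steps symmetric, which is a version of the centering in~\cite[Lemma 5.1]{Liu26}.

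\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:analysis} contains the analytic criteria and Section~\ref{sec:brownian} the Brownian input. They are combined in Section~\ref{sec:proof} to prove Theorems~\ref{thm:main} and~\ref{thm:construction}. Section~\ref{sec:holder} is needed only for Theorem~\ref{thm:holder}.

\medskip
\noindent\textbf{Basic notation.}
Points of $\mathbb C=\mathbb R^2$ are written $z=x+iy$, a dot denotes the scalar product, and $D(z,r)$ is an open disk. The symbol $\mathbb P$ refers to Brownian motion, while $\mathbf P$ and $\mathbf E$ refer to the auxiliary walk. Constants implied by $\lesssim$ may depend on fixed parameters such as $K$, but never on $n$, $z$ or $r$.

\section{Analytic criteria}\label{sec:analysis}

This section makes no reference to Brownian motion. Proposition~\ref{prop:criterion} produces a homeomorphism from a measure, and Proposition~\ref{prop:walk} adapts it to measures generated by a walk.

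\subsection{Perturbing the identity}

For a compactly supported probability measure $\mu$ on $\mathbb C$, set
\[
V(z)=\int\log|z-w|\dd\mu(w),\qquad f(z)=\int\frac{\dd\mu(w)}{z-w}.
\]
Both functions are locally integrable. As distributions, $f=\partial_xV-i\partial_yV$ and $\Delta V=2\pi\mu\ge0$.

\begin{proposition}\label{prop:criterion}
Assume that, for some $s>0$,
\begin{equation}\label{eq:growth}
\mu(D(z,r))\lesssim r^{1+s}\qquad(z\in\mathbb C,\ r>0),
\end{equation}
and that the distribution $\partial_y^2V$ is a function bounded by $A>0$. Then $f$ is continuous. For $0<\epsilon<1/A$, the map $F(z)=z+\epsilon f(z)$ extends to a homeomorphism of $\widehat{\mathbb C}$ which is conformal off $\supp\mu$ and is not M\"obius.
\end{proposition}

\begin{proof}
Replacing the kernel $1/z$ by the continuous kernel $\bar z/\max\{|z|,\delta\}^2$ changes $f(z)$ by at most $\int_{D(z,\delta)}|z-w|^{-1}\dd\mu(w)\lesssim\delta^s$. So $f$ is a uniform limit of continuous functions.

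Let $V_\delta$ and $f_\delta$ be the convolutions of $V$ and $f$ with a standard nonnegative mollifier. Then $\partial_y^2V_\delta\le A$, and $\Delta V_\delta\ge0$ gives $\partial_x^2V_\delta\ge-A$. Since $f_\delta=(\partial_xV_\delta,-\partial_yV_\delta)$, the mixed derivatives cancel in the quadratic form of its Jacobian matrix:
\[
h\cdot(Df_\delta)h=h_1^2\,\partial_x^2V_\delta-h_2^2\,\partial_y^2V_\delta\ge-A|h|^2,\qquad h=(h_1,h_2)\in\mathbb R^2.
\]
Integrating along the segment from $w$ to $z$ and letting $\delta\to0$, we get
\[
(F(z)-F(w))\cdot(z-w)\ge(1-\epsilon A)|z-w|^2 .
\]
Hence $F$ is injective. Near infinity $F(z)=z+\epsilon/z+O(|z|^{-2})$, so $F$ extends to a continuous injection of $\widehat{\mathbb C}$ into itself. Its image is compact, and is open by invariance of domain, so $F$ is a homeomorphism onto $\widehat{\mathbb C}$. Off $\supp\mu$ it is meromorphic and injective, hence conformal. A M\"obius map fixing $\infty$ is affine, which the term $\epsilon/z$ rules out.
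\end{proof}

\subsection{The vertical coordinate}

Fix an integer $K\ge2$. Let $\xi=(\xi_n)_{n\ge1}$ be independent random variables, each a sum of six independent uniform elements of $\{0,\dots,K-1\}$. They take values in $J=\{0,\dots,6K-6\}$. Put
\[
Y_n=\sum_{m=1}^nK^{-m-1}\xi_m,\qquad Y=\lim_{n\to\infty}Y_n .
\]
Reading the summands as digits in base $K$, we see that $KY$ is a sum of six independent uniform variables on $[0,1]$. Therefore $Y$ has a density $\eta\in C^4(\mathbb R)$ supported in $[0,6]$. Moreover,
\begin{equation}\label{eq:selfsimilar}
K^n(Y-Y_n)\text{ has density }\eta\text{ and depends only on }(\xi_m)_{m>n}.
\end{equation}
Let $g(z)=\int\log|z-it|\,\eta(t)\dd t$ be the potential of the law of $iY$, and let $k=\partial_y^2g$.

\begin{lemma}\label{lem:kernel}
The function $k$ is bounded and continuous on $\mathbb C$, and
\[
|k(z+a)-k(z)|\lesssim|a|\,(1+|z|)^{-3}\qquad(z\in\mathbb C,\ a\in[-1,1]).
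\]
\end{lemma}

\begin{proof}
Write $g(z)=\int\log|x+it|\,\eta(y-t)\dd t$. Derivatives in $y$ can be placed on $\eta$, so $\partial_y^jg$ exists and is continuous on $\mathbb C$ for $j\le4$. For $x\ne0$,
\[
|\partial_xk(z)|=\left|\int\frac{x}{x^2+t^2}\,\eta''(y-t)\dd t\right|\le\pi\|\eta''\|_\infty .
\]
For $|z|\ge12$ we differentiate the logarithm instead, and find that every partial derivative of $g$ of order $j\ge1$ is $O(|z|^{-j})$. Thus $k$ is bounded, and $|\partial_xk(z)|\lesssim(1+|z|)^{-3}$ whenever $x\ne0$. Now integrate from $z$ to $z+a$.
\end{proof}

\subsection{Measures generated by a walk}

Let $(\kappa_n)_{n\ge1}$ be independent random variables, each with finitely many values, and independent of $\xi$. For $n\ge0$ let $X_n$ be a real function of $(\xi_m,\kappa_m)_{m\le n}$. Assume that $X_n$ converges to a limit $X$ and that, for some $s\in(0,1)$,
\begin{equation}\label{eq:hyp}
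|X-X_n|\lesssim K^{-n},\qquad \mathbf P\big[\,|X-x|\le r\,\big|\,\xi\,\big]\lesssim r^s\quad(x\in\mathbb R,\ r>0),
\end{equation}
with non-random constants. Let $\mu$ be the law of $Z=X+iY$. For $n\ge1$ define
\[
W_n=K^n(z-X_{n-1}-iY_n),\qquad a_n=K^n(X_n-X_{n-1}),
\]
\begin{equation}\label{eq:R}
R_n(z)=K^{2n}\,\mathbf E\big[k(W_n-a_n)-k(W_n)\big].
\end{equation}
Each $R_n$ is a bounded function of $z$, because $k$ is bounded.

\begin{proposition}\label{prop:walk}
Under~\eqref{eq:hyp}, the measure $\mu$ satisfies~\eqref{eq:growth}, and
\begin{equation}\label{eq:moment}
\mathbf E\big[(1+|W_n|)^{-3}\big]\lesssim K^{-n(1+s)}.
\end{equation}
If also $\sum_n\|R_n\|_\infty<\infty$, then $\partial_y^2V$ is bounded, so Proposition~\ref{prop:criterion} applies to $\mu$.
\end{proposition}

\begin{proof}
Conditioning on $\xi$ gives $\mu(D(z,r))\lesssim r^s\,\mathbf P[|Y-y|<r]\lesssim r^{1+s}$. Since $W_n$ differs from $K^n(z-Z)$ by a bounded amount, the left side of~\eqref{eq:moment} is at most a constant times
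\[
\mathbf E\big[(1+K^n|z-Z|)^{-3}\big]=3\int_0^\infty\frac{\mu(D(z,K^{-n}u))}{(1+u)^4}\dd u\lesssim K^{-n(1+s)} .
\]

Next let $V_n(z)=\mathbf E\log|z-X_n-iY|$. Translation is continuous in $L^1_{\rm loc}$ and $X_n\to X$ uniformly, so $V_n\to V$ in $L^1_{\rm loc}$. For $m\le n$, we integrate out $Y-Y_n$ using~\eqref{eq:selfsimilar} and obtain
\[
V_m(z)=\mathbf E\big[g(K^n(z-X_m-iY_n))\big]-n\log K .
\]
This expectation is a finite sum, so
\[
\partial_y^2V_m(z)=K^{2n}\,\mathbf E\big[k(K^n(z-X_m-iY_n))\big].
\]
Thus $\partial_y^2V_0$ is bounded. Taking $m=n$ and $m=n-1$ shows that $\partial_y^2V_n-\partial_y^2V_{n-1}=R_n$. Hence $\partial_y^2V=\partial_y^2V_0+\sum_{n\ge1}R_n$ as distributions, and the right side is bounded.
\end{proof}

\section{A self-reproducing set of Brownian paths}\label{sec:brownian}

Here we find a set of paths on which the walk can always be continued in two ways. Let $\Omega$ be the space of continuous functions $\omega:[0,1]\to\mathbb R$ with $\omega(0)=0$. We write $B\in\mathcal G$ to mean $B|_{[0,1]}\in\mathcal G$. If a path $\omega$ is defined on $[t,t+K^{-2}]$, its magnification at time $t$ is the element of $\Omega$ given by
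\[
(\Theta_t\omega)(u)=K\big(\omega(t+K^{-2}u)-\omega(t)\big),\qquad 0\le u\le1 .
\]

\begin{proposition}\label{prop:good}
Let $K\ge10^7$. There is a Borel set $\mathcal G\subset\Omega$ with $\mathbb P[B\notin\mathcal G]\le200/K$ and the following property. For each $\omega\in\mathcal G$ and $j\in J$ there are times $t_0,t_1\in[0,1-K^{-2}]$ such that
\[
t_1-t_0\ge K^{-2},\qquad \omega(t_0)=\omega(t_1)=jK^{-2},\qquad \Theta_{t_0}\omega,\ \Theta_{t_1}\omega\in\mathcal G .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. Four sweeps.} Put $\sigma_0=0$ and define stopping times, for $i=1,\dots,4$, by
\[
\rho_i=\inf\{t\ge\sigma_{i-1}:B_t=0\},\qquad \rho_i'=\inf\{t\ge\rho_i:B_t=6/K\},\qquad \sigma_i=\rho_i'+K^{-2}.
\]
Then $\sigma_4$ is the sum of $4K^{-2}\le1/9$ and the eight waiting times $\rho_i-\sigma_{i-1}$ and $\rho_i'-\rho_i$. By the reflection principle, Brownian motion needs more than time $1/9$ to reach a point at distance $d$ with probability $\mathbb P[|B_{1/9}|<d]\le3d$. In each of the eight cases the distance to be covered has mean at most $7/K$. By the strong Markov property,
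\[
\mathbb P[\sigma_4>1]\le8\cdot3\cdot7/K=168/K .
\]

For $j\in J$ let $\tau_{i,j}=\inf\{t\ge\rho_i:B_t=jK^{-2}\}$. Since $0\le jK^{-2}\le6/K$, we have
\begin{equation}\label{eq:windows}
[\tau_{i,j},\tau_{i,j}+K^{-2}]\subset[\sigma_{i-1},\sigma_i].
\end{equation}
By scaling and the strong Markov property, for each fixed $j$ the four paths $\Theta_{\tau_{i,j}}B$ are therefore independent Brownian motions on $[0,1]$.

\textbf{Step 2. The recursion.} Define the same times for $\omega\in\Omega$, with $\inf\emptyset=\infty$. Let $\mathcal G_0=\Omega$. Let $\mathcal G_{n+1}$ consist of those $\omega$ such that $\sigma_4\le1$ and, for every $j\in J$, we have $\Theta_{\tau_{i,j}}\omega\in\mathcal G_n$ for at least two indices $i$. These sets are Borel, and by induction they decrease.

Write $p_n=\mathbb P[B\notin\mathcal G_n]$. If $B\notin\mathcal G_{n+1}$, then either $\sigma_4>1$, or for some $j$ three of the four magnified paths lie outside $\mathcal G_n$. As $|J|\le6K$,
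\[
p_{n+1}\le168/K+24K\,p_n^3 .
\]
If $p_n\le200/K$, the last term is at most $2\cdot10^8/K^2\le20/K$. Since $p_0=0$, we get $p_n\le200/K$ for all $n$. So $\mathcal G=\bigcap_n\mathcal G_n$ satisfies the probability bound.

Finally, fix $\omega\in\mathcal G$ and $j\in J$. The finite sets $\{i:\Theta_{\tau_{i,j}}\omega\in\mathcal G_n\}$ decrease with $n$, and each has at least two elements. So does their intersection. Let $t_0<t_1$ be the times $\tau_{i,j}$ for its two smallest elements. The requirements on their position follow from~\eqref{eq:windows} and $\sigma_4\le1$.
\end{proof}

\section{From good paths to non-removability}\label{sec:proof}

Fix $K\ge10^7$ and a path $\omega\in\mathcal G$. We run a walk on the graph of $\omega$ and check the hypotheses of Proposition~\ref{prop:walk}.

\subsection{The walk}

Let the $\kappa_n$ be uniform on $\{0,1\}$. Start from $X_0=0$ and $\omega_0=\omega$. Given $\omega_{n-1}\in\mathcal G$, let $t_0,t_1$ be the times that Proposition~\ref{prop:good} assigns to $\omega_{n-1}$ and $j=\xi_n$. Set
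\[
T_n=t_{\kappa_n},\qquad X_n=X_{n-1}+K^{-2(n-1)}T_n,\qquad \omega_n=\Theta_{T_n}\omega_{n-1}\in\mathcal G .
\]

\begin{lemma}\label{lem:walk}
The limit $X=\lim_nX_n$ lies in $[0,1]$ and satisfies $\omega(X)=Y$. Moreover,~\eqref{eq:hyp} holds with $s$ defined by $K^{2s}=2$.
\end{lemma}

\begin{proof}
Since $0\le T_n\le1-K^{-2}$, the intervals $I_n=[X_n,X_n+K^{-2n}]$ are nested, with $I_0=[0,1]$. So $X$ exists and belongs to every $I_n$, which gives the first bound in~\eqref{eq:hyp}. By induction, $\omega_n(u)=K^n(\omega(X_n+K^{-2n}u)-\omega(X_n))$. Hence
\[
\omega(X_n)-\omega(X_{n-1})=K^{-(n-1)}\omega_{n-1}(T_n)=K^{-n-1}\xi_n .
\]
Thus $\omega(X_n)=Y_n$, and $\omega(X)=Y$ by continuity.

Now fix $\xi$. Because $t_1-t_0\ge K^{-2}$ at every step, the $2^n$ equally likely values of $(\kappa_1,\dots,\kappa_n)$ give intervals $I_n$ with disjoint interiors. An interval of length $K^{-2n}$ meets at most three of them. It therefore contains $X$ with conditional probability at most $3\cdot2^{-n}=3(K^{-2n})^s$. This gives the second bound in~\eqref{eq:hyp}.
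\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:construction}}

By Lemma~\ref{lem:walk}, the law $\mu$ of $X+iY$ is supported on the graph of $\omega$. For $n\ge2$ we have $|a_n|\le K^{2-n}\le1$. Inserting Lemma~\ref{lem:kernel} and~\eqref{eq:moment} into~\eqref{eq:R} gives
\[
|R_n(z)|\lesssim K^{2n}\cdot K^{-n}\cdot K^{-n(1+s)}=K^{-ns}=2^{-n/2}.
\]
This is summable. By Propositions~\ref{prop:walk} and~\ref{prop:criterion}, $\mu$ has all the properties listed in Theorem~\ref{thm:construction}.

The conclusion of Theorem~\ref{thm:construction} thus holds on the event $\{B\in\mathcal G\}$, whose probability is at least $1-200/K$. The union of these events over $K\ge10^7$ has probability one, which proves Theorem~\ref{thm:construction}. The resulting homeomorphism is conformal off $\Gamma_B$ and is not M\"obius, which proves Theorem~\ref{thm:main}.\qed

\section{H\"older graphs below the exponent $2/3$}\label{sec:holder}

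For Theorem~\ref{thm:holder} we choose the walk first and then pass a graph through its possible limits. Fix $0<\alpha<2/3$. Put $K=M^2$ and $S=25M^3$, where the integer $M\ge2$ is so large that $S^\alpha\le K$.

\subsection{The walk and the function}

Let $\kappa_n=(\ell_n,e_n)$ be uniform on $\{0,\dots,M-1\}\times\{-1,1\}$, and set
\[
d_n=2e_n(1+\xi_n+6K\ell_n),\qquad X_n=\frac12+\sum_{m=1}^nS^{-m}d_m .
\]
The even integer $d_n$ determines $(\xi_n,\kappa_n)$, and $|d_n|\le12M^3\le(S-1)/2$. Hence $|X-X_n|\le S^{-n}/2$, and in particular $X\in[0,1]$.

If two outcomes of $(\xi_m,\kappa_m)_{m\ge1}$ first differ at index $n$, the corresponding limits satisfy
\[
|X-X'|\ge2S^{-n}-S^{-n}=S^{-n},\qquad |Y-Y'|\le6K^{-n}\le6|X-X'|^\alpha .
\]
Define $\psi(t)=\inf\{Y+6|t-X|^\alpha\}$ on $[0,1]$, the infimum being over all outcomes. This is McShane's extension formula. By the second inequality, $\psi$ is an $\alpha$-H\"older function with $\psi(X)=Y$, so $\mu$ is supported on its graph. By the first inequality, given $\xi$, an interval of length less than $S^{-n}$ contains $X$ with probability at most $(2M)^{-n}$. So~\eqref{eq:hyp} holds with $S^s=2M$.

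\subsection{Proof of Theorem~\ref{thm:holder}}

By Proposition~\ref{prop:walk}, it remains to show that $\sum_n\|R_n\|_\infty<\infty$. We have $|a_n|\le\delta_n:=\frac S2(K/S)^n$, and we may take $n$ so large that $\delta_n\le1$. Reversing $e_n$ changes the sign of $a_n$ and leaves $W_n$ unchanged. Therefore
\[
R_n(z)=\tfrac12K^{2n}\,\mathbf E[Q_n],\qquad Q_n=k(W_n+a_n)+k(W_n-a_n)-2k(W_n).
\]

Off the imaginary axis $g$ is harmonic, so $\partial_x^2k=-\partial_y^4g$ there. By the proof of Lemma~\ref{lem:kernel}, $\partial_y^4g$ is continuous on $\mathbb C$ and is $O(|z|^{-4})$ at infinity. Hence, if $|\operatorname{Re}W_n|>\delta_n$, Taylor's formula gives
\[
|Q_n|\lesssim\delta_n^2(1+|W_n|)^{-3}.
\]
If instead $|\operatorname{Re}W_n|\le\delta_n$, then $|x-X|\le S^{1-n}$, and Lemma~\ref{lem:kernel} gives
\[
|Q_n|\lesssim\delta_n(1+K^n|y-Y|)^{-3}.
\]
Given $\xi$, this second case has probability $\lesssim S^{-ns}$ by~\eqref{eq:hyp}. Also $\mathbf E[(1+K^n|y-Y|)^{-3}]\lesssim K^{-n}$, since $\eta$ is bounded. Using~\eqref{eq:moment} in the first case, and then $K^{1-s}\le S^{1-s}$, we obtain
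\[
|R_n(z)|\lesssim K^{2n}\big(\delta_n^2K^{-n(1+s)}+\delta_nS^{-ns}K^{-n}\big)\lesssim\Big(\frac{K^2}{S^{1+s}}\Big)^n=50^{-n}.
\]
So Proposition~\ref{prop:criterion} applies, and the graph of $\psi$ is not conformally removable.\qed

\begin{thebibliography}{CCD88}

\bibitem[CCD88]{CCD88} J.~T. Chayes, L.~Chayes and R.~Durrett. Connectivity properties of Mandelbrot's percolation process. \emph{Probab. Theory Related Fields} 77 (1988), 307--324.

\bibitem[DM26]{DM26} Doherty and Miller. Paper on the Sobolev removability of the Brownian graph, 2026. Its results are quoted here from~\cite{Liu26}.

\bibitem[JS00]{JS00} P.~W. Jones and S.~K. Smirnov. Removability theorems for Sobolev functions and quasiconformal maps. \emph{Ark. Mat.} 38 (2000), 263--279.

\bibitem[Kau84]{Kau84} R.~Kaufman. Fourier--Stieltjes coefficients and continuation of functions. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 9 (1984), 27--31.

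\bibitem[Kau86]{Kau86} R.~Kaufman. Plane curves and removable sets. \emph{Pacific J. Math.} 125 (1986), 409--413.

\bibitem[Liu26]{Liu26} H.~Liu. Conformal non-removability of the Brownian graph. arXiv:2610.00798, 2026.

\bibitem[Nta26]{Nta26} D.~Ntalampekos. CNED sets and Sobolev removability. arXiv:2612.05424, 2026.

\bibitem[OAI26]{OAI26} OpenAI. Removable boundaries and rigidity of circle domains. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[PD91]{PD91} A.~G. Pakes and F.~M. Dekking. On family trees and subtrees of simple branching processes. \emph{J. Theoret. Probab.} 4 (1991), 353--369.

\bibitem[Sch73]{Sch73} I.~J. Schoenberg. \emph{Cardinal Spline Interpolation}. SIAM, 1973.

\bibitem[Tec10]{Tec10} N.~Tecu. Removability of H\"older graphs for continuous Sobolev functions. arXiv:1006.2152, 2010.

\bibitem[You15]{You15} M.~Younsi. On removable sets for holomorphic functions. \emph{EMS Surv. Math. Sci.} 2 (2015), 219--254.

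\end{thebibliography}

\end{document}
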